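\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rad}{rad}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Z}{\mathbf Z}
\newcommand{\bH}{\mathbf H}
\newcommand{\bA}{\mathbf A}
\newcommand{\bS}{\mathbf S}
\newcommand{\tP}{\widetilde P}
\newcommand{\tE}{\widetilde E}
\newcommand{\bs}{{\bar\sigma}}

\begin{document}
\title[Weyl modules for orthogonal groups]{The composition factors of the Weyl modules $V(r\omega_1)$ for orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For groups of types $B_\ell$ and $D_\ell$ in any characteristic $p>0$, we find the composition factors of the Weyl modules of highest weights $r\omega_1$ and $r\omega_1+\omega_\ell$, with their multiplicities and characters, for every $r\geq0$. This removes the hypothesis $r\leq p-1$ from the composition factor theorems of Arslan and Sin for these groups. The corresponding induced modules have explicit good $p$-filtrations. For every fixed group the multiplicities are unbounded, and some of the submodule lattices are infinite.
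\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a simply connected simple algebraic group over an algebraically closed field $k$ of characteristic $p>0$. This paper is about the Weyl modules $V(\lambda)$ and induced modules $H^0(\lambda)$ for the following groups and weights, in which $r\geq0$ is arbitrary.
\begin{enumerate}
\item[(B)] Type $B_\ell$, $\ell\geq2$, with $\lambda=r\omega_1$ or $r\omega_1+\omega_\ell$.
\item[(D)] Type $D_\ell$, $\ell\geq3$, with $\lambda=r\omega_1$, $r\omega_1+\omega_{\ell-1}$ or $r\omega_1+\omega_\ell$.
\end{enumerate}
Arslan and Sin \cite[Theorems 1.1 and 1.2]{AS} described $H^0(r\omega_1)$ for $r\leq p-1$, when it has at most two composition factors. We compute all composition multiplicities for the whole list, with no condition on $r$, $p$ or $\ell$. The weights involving spin weights are needed even for the study of $r\omega_1$, because they enter a recursion on the $p$-adic digits.

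\subsection{Statements of results}
Our method rests on an action of $\SL_2$, commuting with $G$, on the truncated symmetric algebra of the standard module. The polynomials $\phi_m$ below come from tilting modules for this $\SL_2$.

Let $n=2\ell+1$ or $2\ell$ be the dimension of the standard module. We write weights in the usual orthonormal basis $\varepsilon_1,\dots,\varepsilon_\ell$ and put
\[
h=\tfrac{p-1}2,\qquad c=\lfloor nh\rfloor,\qquad \sigma=\omega_\ell=(\tfrac12,\dots,\tfrac12).
\]
In type $D_\ell$, $\bar\lambda$ is $\lambda$ with the sign of its last coordinate changed. In type $B_\ell$, $\bar\lambda=\lambda$. For $0\leq d\leq\ell(p-1)$, and for a partition $\pi$ with at most $\ell$ parts, let
\[
\mu_d=(p-1,\dots,p-1,a,0,\dots,0),\qquad \eta_\pi=(h-\pi_\ell,\dots,h-\pi_2,h-\pi_1),
\]
where $0\leq a\leq p-1$ and the coordinates of $\mu_d$ have sum $d$. For $m\geq p$, with $p$-adic expansion $m=\sum_{i=0}^qm_ip^i$, $m_q\neq0$, define
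\[
\phi_m=\frac{1-t^{2m_qp^q}}{1-t^{2p}}\prod_{i<q,\ m_i\neq0}\bigl(1+t^{2m_ip^i}\bigr).
\]
This is a polynomial with nonnegative coefficients.

Write $\chi(\lambda)=\Ch H^0(\lambda)$ and $\psi(\lambda)=\Ch L(\lambda)$. For $\kappa\in\Sigma=\{0,\sigma,\bs\}$ let
\[
\bH_\kappa=\sum_{r\geq0}\chi(r\omega_1+\kappa)\,t^r.
\]
A superscript $(p)$ denotes the Frobenius twist, and on power series it also replaces $t$ by $t^p$. With $N_0$ the least nonnegative residue of $N$ modulo $p$, put
\begin{align*}
\mathbf a&=\sum_{N=p-1}^{c}t^{c-N}\phi_{N+1}\,\psi(\mu_{c-N}),\\
\mathbf b&=\sum_{N=p}^{c}t^{c-N}\phi_{N-N_0}\bigl(\psi(\mu_{c-N}+\sigma)+t^{2N_0+1}\psi(\mu_{c-N}+\bs)\bigr).
\end{align*}

\begin{theorem}\label{ThmB}
Let $G$ be of type $B_\ell$, $\ell\geq2$.
\begin{enumerate}
\item[(a)] If $p>2$, then
\begin{align*}
\bH_0&=\mathbf a\,\bH_0^{(p)}+\sum_{N=0}^{p-2}t^{c-N}\psi(\xi_N)\,\bH_\sigma^{(p)},\\
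\bH_\sigma&=\mathbf b\,\bH_0^{(p)}+\sum_{N=0}^{p-1}t^{c-N}\Psi_N\,\bH_\sigma^{(p)}.
\end{align*}
Here $\xi_N=(\frac p2-1,\dots,\frac p2-1,\min(N,p-2-N)+\frac12)$ and $\Psi_N=\sum_{\pi\in\Pi_N}\psi(\eta_\pi)$, where
\begin{itemize}
\item for $p\geq5$, $\Pi_h=\{(0),(1,1)\}$, and $\Pi_N=\{(|N-h|)\}$ if $N\neq h$;
\item for $p=3$, $\Pi_0=\Pi_2$ consists of the $(1^j)$ with $j\equiv1\pmod3$, and $\Pi_1$ of the other $(1^j)$, $0\leq j\leq\ell$.
\end{itemize}
\item[(b)] If $p=2$, then
\begin{align*}
\bH_0&=(1+t)\bigl(\mathbf a\,\bH_0^{(2)}+t^\ell\psi(0)\,\bH_\sigma^{(2)}\bigr),\\
\bH_\sigma&=\sum_{N=1}^{\ell}t^{\ell-N}\phi_{N+1}\psi(\mu_{\ell-N}+\sigma)\,\bH_0^{(2)}+t^\ell\psi(\sigma)\,\bH_\sigma^{(2)}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThmD}
Let $G$ be of type $D_\ell$, $\ell\geq3$. For every $p$,
\begin{align*}
\bH_0&=\mathbf a\,\bH_0^{(p)}+\sum_{N=0}^{p-2}t^{c-N}\bigl(\psi(\xi_N)\,\bH_\sigma^{(p)}+\psi(\bar\xi_N)\,\bH_\bs^{(p)}\bigr),\\
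\bH_\sigma&=\mathbf b\,\bH_0^{(p)}+\sum_{N=0}^{p-1}t^{c-N}\bigl(\Psi_N\,\bH_\sigma^{(p)}+\Psi'_N\,\bH_\bs^{(p)}\bigr),
\end{align*}
and applying $\lambda\mapsto\bar\lambda$ gives the formula for $\bH_\bs$. Here $\xi_N=N\omega_{\ell-1}+(p-2-N)\omega_\ell$,
\[
\Psi_N=\sum_{\pi\in\Pi_N,\ |\pi|-N\text{ even}}\psi(\eta_\pi),\qquad
\Psi'_N=\sum_{\pi\in\Pi_N,\ |\pi|-N\text{ odd}}\psi(\bar\eta_\pi),
\]
and the sets $\Pi_N$ are as follows.
\begin{itemize}
\item For $p\geq5$, $\Pi_0=\{(0),(1,1,1)\}$, $\Pi_{p-1}=\{(p-1),(p-2,1,1)\}$, and $\Pi_N=\{(N),(N,1)\}$ otherwise.
\item For $p=3$, $\Pi_0$ consists of the $(1^j)$ with $3\mid j$, and $\Pi_1$ of the other $(1^j)$, $0\leq j\leq\ell$. The set $\Pi_2$ is $\Pi_0$ with $(0)$ replaced by $(2)$.
\item For $p=2$, $\Pi_N=\{(N)\}$.
\end{itemize}
\end{theorem}

Every argument of $\psi$ in these formulae is a restricted dominant weight. So they have the form
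\begin{equation}\label{matrix}
\bH_\kappa=\sum_{\lambda\text{ restricted}}\ \sum_{\kappa'\in\Sigma}M_\lambda(t)_{\kappa\kappa'}\,\psi(\lambda)\,\bH_{\kappa'}^{(p)},
\end{equation}
and we define the $2\times2$ or $3\times3$ matrices $M_\lambda(t)$ by reading off the coefficients. The entries are polynomials with nonnegative integer coefficients.

\begin{theorem}\label{ThmM}
Let $G$ be of type $B_\ell$, $\ell\geq 2$, or $D_\ell$, $\ell\geq 3$. Let $r\geq0$ and $\kappa\in\Sigma$.
\begin{enumerate}
\item[(a)] Write a dominant weight as $\lambda=\sum_{i<q}p^i\lambda_i$, with each $\lambda_i$ restricted and $p^q>r$. Then $[H^0(r\omega_1+\kappa):L(\lambda)]$ is the coefficient of $t^r$ in the $(\kappa,0)$ entry of
\[
M_{\lambda_0}(t)\,M_{\lambda_1}(t^p)\cdots M_{\lambda_{q-1}}(t^{p^{q-1}}).
\]
\item[(b)] $H^0(r\omega_1+\kappa)$ has a filtration with factors
\[
L(\lambda)\otimes H^0(j\omega_1+\kappa')^{(p)}\qquad(\lambda\text{ restricted},\ j\geq0,\ \kappa'\in\Sigma).
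\]
The multiplicity of this factor is the coefficient of $t^{r-pj}$ in $M_\lambda(t)_{\kappa\kappa'}$.
\end{enumerate}
\end{theorem}

The characters of all the composition factors are obtained in \S\ref{characters}, from explicit unitriangular equations.

For $r\leq p-1$ only the terms of degree less than $p$ matter. Apart from type $B_\ell$ with $p=2$, they give $\chi(r\omega_1)=\psi(r\omega_1)+\psi((r-2a)\omega_1)$ if there is an integer $a\equiv r-c-1\pmod p$ with $0<2a\leq r$, and $\chi(r\omega_1)=\psi(r\omega_1)$ otherwise. This agrees with \cite{AS}.

\subsection{Two applications}
For the trivial module the matrices can be dispensed with.

\begin{corollary}\label{trivial}
Let $g=(1+t)\phi_{c+1}$ in type $B_\ell$ with $p=2$, and $g=\phi_{c+1}$ otherwise. Then
\[
\sum_{r\geq0}[H^0(r\omega_1):k]\,t^r=\prod_{i\geq0}g(t^{p^i}).
\]
\end{corollary}

The modules $H^0(r\omega_1)$ have finite distributive submodule lattices when $r\leq p-1$ \cite{AS}, and so do their analogues in type $A$ for all $r$, by a theorem of Doty \cite{Dot}. This property fails for every group in our list.

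\begin{corollary}\label{lattice}
Fix $G$ and $p$. For every $m$ there are an integer $r$ and a simple module $L$ such that $L^{\oplus m}$ is a subquotient of $H^0(r\omega_1)$.
\end{corollary}

We do not determine these infinite lattices, and we do not extend the results of \cite{AS} for type $A_\ell$.

Several earlier works are close to ours. Cavallin \cite{Ca} treated the weight $\omega_1+\omega_\ell$, among others, for odd $p$. For $p=2$ the $L(\mu_d)$ come from fundamental modules of symplectic groups, whose characters are known; see \cite{BS}. Langer \cite{La} and Achinger \cite{Ac} decomposed the Frobenius direct images of line bundles and spinor bundles on a quadric, without the group action, and (\ref{matrix}) is an equivariant counterpart of their decompositions. Donkin and Geranios \cite{DG} found which simple modules occur in a tensor product of two symmetric algebras for a general linear group. Like them, we pass from truncated to full symmetric algebras by also decomposing tensor products with minuscule modules.

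The operators we use are those of classical Howe duality \cite{Ho} and Clifford analysis \cite{DSS}. The idea of obtaining simple characters from tilting modules of a dual group appears, for exterior algebras, in \cite{AR}. Filtrations as in Theorem~\ref{ThmM}(b) are called good $p$-filtrations. Jantzen \cite{Ja2} asked whether every induced module has one, and we follow his way of constructing them. They need not exist in general, for instance in types $B_3$ and $D_4$ with $p=2$ \cite{BNPS}.

\section{Contravariant forms and tilting modules}
General facts about algebraic groups are taken from \cite{Ja}. A contravariant form is a symmetric bilinear form for which taking adjoints induces an antiautomorphism of the group fixing the maximal torus pointwise. Distinct weight spaces are orthogonal. A highest weight module with a nondegenerate contravariant form is simple.

\begin{lemma}\label{semisimple}
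Suppose that a $G$-module with a nondegenerate contravariant form is generated by nonzero maximal vectors $v_i$ of distinct weights $\nu_i$. Then it is isomorphic to $\bigoplus_iL(\nu_i)$.
\end{lemma}
\begin{proof}
Let $Y_i$ be generated by $v_i$. If $\nu_i\not\leq\nu_j$, then $v_i\perp Y_j$, so $Y_i\perp Y_j$. Thus the $Y_i$ are pairwise orthogonal, and each is nondegenerate.
\end{proof}

Let $U$ be the upper unitriangular subgroup of $\SL_2$. Denote the Weyl, induced and indecomposable tilting modules of $\SL_2$ by $\Delta(N)$, $\nabla(N)$ and $T(N)$. They coincide and are simple for $N\leq p-1$. Tensor products of tilting modules are tilting. For $m=\sum_{i=0}^qm_ip^i$ with $m_q\ne0$, put
\[
J(m)=\{m_qp^q\pm m_{q-1}p^{q-1}\pm\dots\pm m_0\},
\]
and let $J(0)=\{0\}$. The Weyl factors of $T(m-1)$ are the $\Delta(j-1)$ with $j\in J(m)$, each occurring once (\cite{Don}; see \cite{TW} for this formulation). Elements of $J(m)$ have the parity of $m$, and
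\begin{gather}
J(pm+i)=\{pj\pm i: j\in J(m)\}\qquad(m\geq1,\ 0\leq i<p),\label{Jrec}\\
\sum_{j\in J(m)}(t^{-j}-t^j)=t^{-m}(1-t^{2p})\phi_m\qquad(m\geq p).\label{Jsum}
\end{gather}

Let $Y$ be a $G\times\SL_2$-module which is tilting for $\SL_2$ and has a nondegenerate contravariant form. Let $P_N(Y)=\Hom_{\SL_2}(\Delta(N),Y)$ be the space of $U$-fixed vectors of $\SL_2$-weight $N$, and let $E_N(Y)$ be its quotient by the radical of the restricted form. Both are $G$-modules. The next lemma is standard; compare \cite{AST}.

\begin{lemma}\label{tilt}
For $j\geq1$, $\ \Ch P_{j-1}(Y)=\sum_{m:\,j\in J(m)}\Ch E_{m-1}(Y)$.
\end{lemma}
\begin{proof}
It suffices to show that $\dim E_N(Y)_\mu$ is the multiplicity of $T(N)$ as a summand of the $G$-weight space $Y_\mu$. This dimension is the rank of the composition pairing
\[
\Hom(Y_\mu,\nabla(N))\times\Hom(\Delta(N),Y_\mu)\to k,
\]
which is additive over direct summands. A summand $T(N)$ contributes $1$. A nonzero composite $\Delta(N)\to T(N')\to\nabla(N)$ lifts to a composite $T(N)\to T(N')\to T(N)$ which is nonzero on the highest weight space. By Fitting's Lemma it is an automorphism, so $N'=N$.
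\end{proof}

\section{The truncated symmetric algebra}\label{trunc}
Until \S\ref{B2} we assume that $p>2$ in type $B_\ell$. Put
\[
(b,s)=(h,2)\ \text{ in type }B_\ell,\qquad (b,s)=(0,3)\ \text{ in type }D_\ell,
\]
so that $c=\ell(p-1)+b$. The standard module $V$ has a basis $x_i,y_i,z$ of weights $\varepsilon_i,-\varepsilon_i,0$, such that $\sum x_iy_i+z^2/2\in S^2(V)$ is invariant. In type $D_\ell$ all terms involving $z$ are to be omitted.

Let $A=\bigoplus_dA^d$ be the quotient of $S(V)$ by the $p$-th powers of the variables. Give it the form in which the monomials are orthogonal, the norm of a monomial being the product of the factorials of its exponents. This form is nondegenerate and contravariant, and multiplication by a variable is adjoint to the corresponding derivative.

\subsection{An action of $\SL_2$}
The operators
\[
e=\sum_i\partial_{x_i}\partial_{y_i}+\tfrac12\partial_z^2,\qquad f=-\sum_ix_iy_i-\tfrac12z^2
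\]
commute with $G$ and define an action of $\mathfrak{sl}_2$. As an $\mathfrak{sl}_2$-module, $A$ is the tensor product of the modules $A(i)=k[x_i,y_i]/(x_i^p,y_i^p)$ and $A(0)=k[z]/(z^p)$.

Write $u_i=\partial_{x_i}$, and write $v_i$ for multiplication by $y_i$. These operators commute, and
\[
[e,u_i]=0,\quad[e,v_i]=u_i,\quad[f,u_i]=v_i,\quad[f,v_i]=0.
\]
Also $e$ and $f$ kill $x_i^{p-1}$ in $A(i)$. Applying forms of degree $a\leq p-1$ in $u_i,v_i$ to $x_i^{p-1}$ therefore identifies $\nabla(a)$ with the subspace of $A(i)$ of weight $(p-1-a)\varepsilon_i$. Negative weights are treated by interchanging $x_i$ and $y_i$. The even and odd parts of $A(0)$ are $\nabla(h)$ and $\nabla(h-1)$.

These restricted simple modules extend to $\SL_2$. Taking the tensor product makes $A$ a tilting $\SL_2$-module. Its form is contravariant, and its subspace of $\SL_2$-weight $N$ is $A^{c-N}$.

\begin{lemma}\label{commute}
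The actions of $G$ and $\SL_2$ on $A$ commute.
\end{lemma}
\begin{proof}
An element $g$ of a root subgroup acts on a product $Y=A(i)\otimes A(j)$ of two factors and fixes the others. On $Y$ it preserves degrees and commutes with $\mathfrak{sl}_2$. Now $Y$ is a sum of modules $T(N)$ with $N\leq2p-2$. Consider these as modules for the product of the first Frobenius kernel and the torus. Each has simple head $\nabla(a)$ with $a<p$, and its composition factors are restricted simple modules with weights shifted by $0$ or $\pm p$ (see \cite[\S1]{DH}). Hence the weights of the $\SL_2$-module $\End_{\mathfrak{sl}_2}(Y)$ lie in $\{0,\pm p\}$. It is thus the Frobenius twist of a module with weights in $\{0,\pm1\}$. So its vectors of weight zero, among them $g$, are fixed by $\SL_2$.
\end{proof}

In type $D_\ell$ the interchange of $x_\ell$ and $y_\ell$ also commutes with $\SL_2$. It preserves the form, normalizes the action of $G$ and induces $\lambda\mapsto\bar\lambda$. We call it the \emph{reflection}.

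\subsection{Generators}
Put $P_N=P_N(A)$ and $E_N=E_N(A)$. Let $K$ be the Levi subgroup with roots $\varepsilon_i-\varepsilon_j$. Let $w=(x_1\cdots x_\ell)^{p-1}$, and let $O^a$ be spanned by the images of $w$ under the monomials of degree $a$ in $u_1,\dots,u_\ell$. For $a\leq\ell(p-1)$ this is a truncated symmetric power of the span of the $x_i$, hence a simple $K$-module \cite{Dot}. Its highest weight vector is the monomial in the $x_i$ of weight $\mu_{\ell(p-1)-a}$. This is a maximal vector for $G$ and has nonzero norm. We have $O^a\subseteq P_{a+b}$, and we let $P'_{a+b}$ be the $G$-submodule it generates.

Root vectors for $-\varepsilon_i-\varepsilon_j$ and $-\varepsilon_i$ act on $A$ as
\[
F_{ij}=u_iv_j-u_jv_i,\qquad F_i=u_iz-v_i\partial_z .
\]

\begin{lemma}\label{gen}
Let $b\leq N\leq c$. If all coordinates of $\mu$ are nonnegative, then $(P_N)_\mu\subseteq P'_N$.
\end{lemma}
\begin{proof}
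We use downward induction on the coordinate sum of $\mu$. Identify $A_\mu$ with the polynomials which are homogeneous of degree $p-1-\langle\mu,\varepsilon_i\rangle$ in $u_i,v_i$ for each $i\geq1$. In type $B_\ell$ there is a further pair $u_0,v_0$, in which the degree is $h$ or $h-1$. By the first fundamental theorem for $\SL_2$ \cite{DP}, applied with one extra vector, the $U$-fixed polynomials are generated by the $u_i$ and the brackets $[ij]=u_iv_j-u_jv_i$. So consider a monomial $m\in(P_N)_\mu$ in these generators.

If $m$ has a factor $[ij]$ with $i,j\geq1$, it is the image under $F_{ij}$ of a vector to which the inductive hypothesis applies. In type $D_\ell$ the remaining monomials lie in $O^N$, and we are done.

In type $B_\ell$ the pair $(\partial_z,z)$ transforms under $\mathfrak{sl}_2$ like $(u_i,v_i)$. The Clebsch--Gordan rule is valid here because $h+1<p$. It shows that, up to nonzero scalars, $F_i$ acts as multiplication by $[i0]$ in degree $h-1$ and as $u_i\partial_{u_0}+v_i\partial_{v_0}$ in degree $h$.

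Suppose $m$ has no factor $[ij]$ with $i,j\geq1$. If it has degree $h$ in $u_0,v_0$, then either it has a factor $[i0]$ and induction applies, or it lies in $O^{N-h}$. If it has degree $h-1$, then $N\geq h$ forces it to have a factor $u_i$ with $i\geq1$. Write $m=u_iu_0^gm'$, where $g\leq h-1$ and $m'$ is a product of generators $u_j$ and $[j0]$ with $j\geq1$. Up to a nonzero scalar, $F_i(u_0^{g+1}m')$ is $(g+1)m$ plus a sum of monomials having a factor $[ji]$. Hence $m\in P_N'$.
\end{proof}

A $G$-module is generated by its dominant weight spaces. Thus, for $N\geq b$, $P_N$ equals $P'_N$ in type $B_\ell$, and it is the sum of $P_N'$ and its reflection in type $D_\ell$. These two submodules coincide when $N\geq p-1$, since the reflection then fixes the generating monomial. Lemma~\ref{semisimple} gives the following result.

\begin{lemma}\label{EN}
If $p-1\leq N\leq c$, then $P_N=P_N'$ and $E_N\cong L(\mu_{c-N})$. If $b\leq N\leq p-2$, then $\mu_{c-N}=\xi_N+p\sigma$ and
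\[
E_N\cong\begin{cases}L(\xi_N+p\sigma)&\text{in type }B_\ell,\\
L(\xi_N+p\sigma)\oplus L(\bar\xi_N+p\bs)&\text{in type }D_\ell.\end{cases}
\]
\end{lemma}

\section{The Dirac operator}
Let $C=\bigoplus_jC^j$ be the exterior algebra on $\theta_1,\dots,\theta_\ell$, with the monomials as an orthonormal basis. Let $x_i,y_i,z$ act by Clifford multiplication as
\[
\iota_i=\partial/\partial\theta_i,\qquad\theta_i,\qquad\zeta=(-1)^{\deg}/\sqrt2 .
\]
Then $C$ is the spin module of $G$, the vector $1$ has weight $\sigma$, and the form is contravariant. The root vectors $F_{ij}$ and $F_i$ act on $C$ as $\theta_j\theta_i$ and $\zeta\theta_i$. In type $D_\ell$ let $C^+$ and $C^-$ be the even and odd parts of $C$. In type $B_\ell$ let $C^+=C^-=C$. Thus $C^+\cong L(\sigma)$ and $C^-\cong L(\bs)$.

On $C\otimes A$, with $\SL_2$ acting on the second factor, consider
\[
\delta=\sum_i(\iota_i\partial_{x_i}+\theta_i\partial_{y_i})+\zeta\partial_z,\qquad
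\delta^*=\sum_i(\theta_ix_i+\iota_iy_i)+\zeta z.
\]
These operators are mutually adjoint and commute with $G$. The Clifford relations give
\begin{equation}\label{clifford}
\delta^2=e,\qquad \delta\delta^*+\delta^*\delta=-N\ \text{ on }C\otimes A^{c-N}.
\end{equation}
Moreover, the element of $U$ with parameter $\alpha$ commutes with $\delta$ and conjugates $\delta^*$ to $\delta^*+\alpha\delta$. Indeed, this can be checked for the variables and derivatives in each $\End(A(i))$. There the weights are at most $2p-2$, so only the divided powers $e^j/j!$ with $j<p$ contribute.

In type $D_\ell$ we extend the reflection to $C\otimes A$ by letting it act on $C$ as $\theta_\ell-\iota_\ell$. It anticommutes with $\delta$ and interchanges $C^+\otimes A$ and $C^-\otimes A$.

Let $\tP_N$ and $\tP_N^\pm$ be the kernels of $\delta$ on $C\otimes P_N$ and $C^\pm\otimes P_N$. Let $\tE_N$ and $\tE_N^\pm$ be their quotients by the radical of the form.

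\begin{lemma}\label{exact}
For $N\geq0$ there is an exact sequence
\[
0\to\tP_N^\pm\to C^\pm\otimes P_N\xrightarrow{\ \delta\ }\tP_{N+1}^\mp\to0.
\]
If $p\nmid N+1$, then $C^\pm\otimes P_N$ is the orthogonal direct sum of $\tP_N^\pm$ and $\delta^*\tP_{N+1}^\mp$, on which $\delta^*\delta$ acts as $0$ and $-(N+1)$, and
\[
C^\pm\otimes E_N\cong\tE_N^\pm\oplus\tE_{N+1}^\mp .
\]
\end{lemma}
\begin{proof}
Since $\delta$ commutes with $U$ and $\delta^2=e$, only surjectivity is in question in the sequence. A vector $y\in\tP_{N+1}^\mp$ defines a map $\Delta(N+1)\to C^\mp\otimes A$. The cokernel of $\Delta(N+1)\hookrightarrow\Delta(N)\otimes\Delta(1)$ is $\Delta(N-1)$ or zero, and $A$ is tilting, so the map extends to $\Delta(N)\otimes\Delta(1)$. Let $y'$ be the image of the highest vector of $\Delta(N)$ tensored with the lowest vector of $\Delta(1)$. Then $U$ acts by $y'\mapsto y'+\alpha y$. As $\delta y=0$, the vector $\delta y'$ is $U$-fixed, and $\delta(\delta y')=ey'=y$.

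For $y\in\tP_{N+1}$ the vector $\delta^*y$ is $U$-fixed and orthogonal to $\ker\delta$, and $\delta\delta^*y=-(N+1)y$ by (\ref{clifford}). In particular $\delta^*$ multiplies the form on $\tP_{N+1}$ by $-(N+1)$. The other assertions follow.
\end{proof}

Expanding the product, we find that on $C_\kappa\otimes(A^{c-N})_\mu$
\begin{equation}\label{casimir}
\delta^*\delta=\Bigl(\frac{c-N}2-\langle\kappa,\mu\rangle\Bigr)-\sum_{\alpha}X_{-\alpha}\otimes X_\alpha .
\end{equation}
Here $\alpha$ runs over the roots, and $X_\alpha$, $X_{-\alpha}$ are mutually transposed root vectors, normalized like $F_{ij}$ and $F_i$. The scalar comes from the terms containing $x_i\partial_{x_i}$, $y_i\partial_{y_i}$ and $z\partial_z$. In type $D_\ell$ it is an integer, so the formula makes sense for $p=2$.

\begin{lemma}\label{supertilt}
For $q\geq0$ and $0\leq a\leq p-1$,
\[
\Ch\tP^\pm_{pq+a}=\sum_{m:\,q\in J(m)}\Ch\tE^\pm_{pm+a}+\sum_{m:\,q+1\in J(m)}\Ch\tE^\mp_{pm+p-1-a}.
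\]
\end{lemma}
\begin{proof}
Let $\Gamma$ act on $C\otimes A^{c-N}$ as $\delta^*\delta+\lfloor N/2\rfloor$, for all $N\in\Z$. It is self-adjoint and commutes with $G$. Adding $\lfloor N/2\rfloor$ makes the scalar in (\ref{casimir}) depend only on $\kappa$, $\mu$ and the parity of $N$. So $\Gamma$ commutes with $\SL_2$, by Lemma~\ref{commute}.

For $g\in\Z/2p\Z$, let $Y^\pm[g]$ be the generalized $\lfloor(g-1)/2\rfloor$-eigenspace of $\Gamma$ in the part of $C^\pm\otimes A$ whose $\SL_2$-weights have the parity of $g-1$. Lemma~\ref{tilt} applies to it. If $j>0$ and $p\nmid j$, then $j\not\equiv-j\pmod{2p}$, and Lemma~\ref{exact} gives
\[
P_{j-1}(Y^\pm[j])=\tP^\pm_{j-1},\qquad P_{j-1}(Y^\pm[-j])\cong\tP_j^\mp,
\]
with the same statements for $E$ and $\tE$.

Now let $j=pq+i$ with $0<i<p$. By (\ref{Jrec}), the integers $m'$ with $j\in J(m')$ are of two kinds. Those of the form $pm+i$ with $q\in J(m)$ are congruent to $j$ modulo $2p$. Those of the form $pm+p-i$ with $q+1\in J(m)$ are congruent to $-j$. For $a\leq p-2$, the required formula is therefore Lemma~\ref{tilt} for $Y^\pm[j]$ with $i=a+1$. For $a=p-1$, it is Lemma~\ref{tilt} for $Y^\mp[-j]$ with $i=p-1$.
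\end{proof}

\section{Computation of the modules $\tE_N$}
\subsection{Generators for $C\otimes P_N'$}
Applying operators to $1\otimes w$ identifies $C\otimes\bigoplus_aO^a$ with the algebra $C\otimes k[u_1,\dots,u_\ell]/(u_1^p,\dots,u_\ell^p)$. On this algebra $\delta$ is the odd derivation with $\theta_i\mapsto u_i$ and $u_i\mapsto0$.

\begin{lemma}\label{spingen}
The $G$-module $C\otimes P'_{a+b}$ is generated by the spaces $C^j\otimes O^a$
\begin{enumerate}
\item[(a)] with $j<s$, if $a\geq2$, or if $a=1$ and $p\neq s$;
\item[(b)] with $j\leq s$, if $a=0$ and $p\neq3$.
\end{enumerate}
\end{lemma}
\begin{proof}
It is generated by $C\otimes O^a$. Let $j$ lie above the stated range, and let $Y$ be the submodule generated by the $C^i\otimes O^a$ with $i<j$. We must show that $C^j\otimes O^a\subseteq Y$.

(a) On $O^{a-1}$ we have $F_iu_m=F_mu_i$ in type $B_\ell$, and $F_{im}u_q+F_{mq}u_i+F_{qi}u_m=0$ in type $D_\ell$. Hence, for $y\in C^{j-s+1}\otimes O^{a-1}$, the submodule $Y$ contains, respectively,
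\begin{align*}
F_i(u_my)-F_m(u_iy)&=-\zeta\,\delta(\theta_i\theta_m)\,y,\\
F_{im}(u_qy)+F_{mq}(u_iy)+F_{qi}(u_my)&=-\delta(\theta_i\theta_m\theta_q)\,y.
\end{align*}
So it suffices to show that $C^j\otimes O^a$ lies in the ideal generated by the $\delta(\theta_I)$, where $\theta_I=\theta_{i_1}\cdots\theta_{i_s}$.

Modulo this ideal, $u_m\theta_I\equiv\delta(\theta_m\theta_I)$. Thus $u_m\theta_I$ is alternating in all $s+1$ indices. Expanding the right side gives $u_m\theta_I\equiv(s+1)u_m\theta_I$. If $p\neq s$, then $u_m\theta_I\equiv0$, as required. If $p=s$, then $p=3$. The element $u_qu_m\theta_I$ changes sign when $i_1$ is interchanged with either $q$ or $m$, hence also when $q$ and $m$ are interchanged. So $u_qu_m\theta_I\equiv0$.

(b) We have the relations
\begin{align*}
(F_{12}F_3+F_{23}F_1+F_{31}F_2)w&=0&&\text{in type }B_\ell,\\
(F_{12}F_{34}-F_{13}F_{24}+F_{14}F_{23})w&=0&&\text{in type }D_\ell,
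\end{align*}
and the same relations for any $s+1$ distinct indices. For each term $FF'$ and each $y\in C^{j-s-1}$, the Leibniz rule gives $y\otimes FF'w\equiv F'Fy\otimes w\pmod Y$. Summing, we get $3\theta_1\cdots\theta_{s+1}y\otimes w\in Y$, and likewise for the other choices of indices.
\end{proof}

\begin{lemma}\label{large}
If $p\leq N\leq c$, then $\tE_N^+\cong L(\mu_{c-N}+\sigma)$ and $\tE_N^-\cong L(\mu_{c-N}+\bs)$.
\end{lemma}
\begin{proof}
Here $P_{N-1}=P'_{N-1}$, and Lemma~\ref{spingen}(a) applies with $a=N-1-b$. In type $D_\ell$ the only odd $j<s$ is $1$, and in type $B_\ell$ the operator $\delta$ kills $C^0\otimes O^a$. So $\tP_N^+=\delta(C^-\otimes P_{N-1})$ is generated by $\delta(C^1\otimes O^a)=1\otimes O^{a+1}$. It is therefore generated by a maximal vector of weight $\mu_{c-N}+\sigma$ and nonzero norm. For $\tE_N^-$ in type $D_\ell$, apply the reflection.
\end{proof}

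\subsection{The range $N\leq p-1$}
Put $\nu_\pi=\eta_\pi+p\sigma$. The rest of this section proves the following statement.

\begin{lemma}\label{small}
For $b\leq N\leq p-1$, the composition factors of $\tE_N$ are the $L(\nu_\pi)$ with $\pi\in\Pi_N$, together with the $L(\bar\nu_\pi)$ in type $D_\ell$. Each occurs once.
\end{lemma}

By Lemma~\ref{exact} we have $C\otimes E_b\cong\tE_b\oplus\tE_{b+1}$. The maximal vector $1\otimes w$ shows that $L(\nu_{(0)})$ occurs in $\tE_b$.

Suppose $p$ is odd. The Casimir element of the Lie algebra acts by scalars on $C$ and on $E_b$. So (\ref{casimir}) says that $\delta^*\delta$ acts on $C\otimes E_b$ as a constant minus half the Casimir element. The latter therefore acts by two different scalars on $\tE_b$ and $\tE_{b+1}$. With $\rho$ the half-sum of the positive roots, direct calculation gives
\begin{equation}\label{values}
|\nu_{(1^j)}+\rho|^2-|\nu_{(0)}+\rho|^2=j(s-j)-2pj.
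\end{equation}
Consequently:
\begin{equation}\label{rule}
\text{a factor $L(\nu_{(1^j)})$ of $C\otimes E_b$ lies in $\tE_b$ if and only if $p\mid j(s-j)$.}
\end{equation}

\subsubsection{$p=2$}
Here $G$ is of type $D_\ell$. By Steinberg's Tensor Product Theorem, $C\otimes E_0$ is the sum of $L(\nu_{(0)})$, $L(\nu_{(1)})$ and their reflections. The maximal vector $1\otimes u_\ell w$ shows that $L(\nu_{(1)})$ occurs in $\tE_1$. This proves the lemma for $p=2$.

\subsubsection{$p=3$}
Here $\xi_b=\sigma$, and $C\otimes L(\sigma)$ has character $\sum_{j=0}^\ell\chi(\eta_{(1^j)})$. These terms are the characters of the $\wedge^{\ell-j}V$, with one half of $\wedge^\ell V$ in type $D_\ell$. They are simple for odd $p$ \cite[II.8.21]{Ja}. After tensoring with $L(\sigma)^{(3)}$, the rule (\ref{rule}) gives $\Pi_b$ and $\Pi_{b+1}$.

There remains $N=2$ in type $D_\ell$. We have $\xi_1=\bs$, and the character of $C\otimes L(\bs)$ is the same sum with $\eta_{(0)}$ replaced by $\eta_{(2)}$. Subtracting $\tE_1$ from $C\otimes E_1$ gives $\Pi_2$.

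\subsubsection{$p\geq5$, $N=b$ or $b+1$}
Define the \emph{depth} of a weight of $A$ (respectively, of $C\otimes A$) to be the amount by which its coordinate sum falls short of that of the weight of $w$ (respectively, of $1\otimes w$). Thus $\nu_\pi$ has depth $|\pi|$. Let $\mu=(p-1,\dots,p-1)$ and $W=C\otimes L(\mu)$. By (\ref{rule}), it is enough to prove
\begin{equation}\label{W}
W\cong\bigoplus_{j=0}^sL(\nu_{(1^j)}).
\end{equation}

First, $\rad V(\mu)$ has no weight of depth at most $s$. Indeed, that part of $V(\mu)$ is spanned by the images of the highest vector under $1,F_{ij}$ ($i<j$) in type $D_\ell$, and under $1,F_i,F_iF_j$ in type $B_\ell$. The corresponding vectors of $P_b$ are linearly independent, since $F_iw=zu_iw$ and $F_iF_jw=(z^2u_iu_j-v_iu_j)w$. They remain independent in $E_b$. For by Lemma~\ref{tilt} and (\ref{Jrec}), the radical of the form on $P_b$ involves only modules $E_{m-1}$ with $m\geq2p-b-1$, and their weights have depth at least $p-1>s$.

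The module $C\otimes V(\mu)$ has a Weyl filtration with factors $V(\nu_{(1^j)})$, $0\leq j\leq\ell$, starting with $j=0$ at the bottom. The submodule $W'$ formed by the factors with $j\leq s$ contains all vectors of depth at most $s$. By Lemma~\ref{spingen}(b) it maps onto $W$. By the preceding paragraph, the kernel has no weight of depth at most $s$.

We claim that each $L(\nu_{(1^j)})$ with $j\leq s$ occurs exactly once in $W'$. Distinct values of $j$ are separated by (\ref{values}) or by the class modulo the root lattice, except for $j=0,2$ in type $B_\ell$. In that case we compare the multiplicities of the weight $\nu_{(1,1)}$ in $V(\nu_{(0)})$ and $L(\nu_{(0)})$. This can be done in the Levi subgroup of type $B_2=C_2$. There the two modules have the characters of $S^{2p-1}(k^4)$ and $S^{p-1}(k^4)\otimes(k^4)^{(p)}$, and both multiplicities are $2$. The claim follows.

Thus all these modules occur once in $W$, and every simple quotient of $W$ is one of them. Since $W$ has a nondegenerate contravariant form, each simple quotient is also a submodule. Having multiplicity one, it splits off. This proves (\ref{W}).

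\subsubsection{$p\geq5$, $b+2\leq N\leq p-1$}
Now Lemma~\ref{spingen}(a) applies to $P'_{N-1}$. In type $B_\ell$ the proof of Lemma~\ref{large} gives $\tE_N\cong L(\mu_{c-N}+\sigma)=L(\nu_{(N-h)})$.

In type $D_\ell$, Lemmas~\ref{exact} and \ref{spingen} show that $\tP_N$ is generated by the spaces
\[
1\otimes O^N,\qquad Z=\delta(C^2\otimes O^{N-1})\subseteq C^1\otimes O^N
\]
and their reflections. Both spaces are fixed pointwise by the root subgroups for the roots $\varepsilon_i+\varepsilon_j$. The first has simple nonzero image in $\tE_N$ as a $K$-module, with highest weight $\nu_{(N)}$. By Lemma~\ref{semisimple}, it remains to show that the image of $Z$ is a simple $K$-module of highest weight $\nu_\pi$, where $\pi$ is the second member of $\Pi_N$.

As $N<p$, the spaces $O^{N-1}$ and $O^N$ are ordinary symmetric powers of the span of the $u_i$. So $Z$, the image of the Koszul differential, is a Schur module of shape $(N,1)$. By Lemma~\ref{supertilt}, the radical of the form on $\tP_N$ has the character of $\tE_{2p-1-N}$ plus terms of larger index, and these are given by Lemma~\ref{large}.

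If $N\leq p-2$, then $Z$ is simple, because its degree is less than $p$. Its depth is $N+1<2p-1-N$, so it meets the radical trivially.

If $N=p-1$, then $Z$ is a hook Schur module of degree $p$. Its two composition factors have highest weights $\nu_{(p-1,1)}=\mu_{c-p}+\sigma$ and $\nu_{(p-2,1,1)}$. The depth $p$ part of the radical is the simple $K$-module with the first of these highest weights. So the second factor survives in $\tE_{p-1}$.

If the first factor survived, $\tE_{p-1}$ would have a maximal vector of the restricted weight $\mu_{c-p}+\sigma$. But $\tE_{p-1}$ is a summand of $C\otimes E_{p-2}$, which is the sum of $C\otimes L(\xi_{p-2})\otimes L(\sigma)^{(p)}$ and its reflection. The weights of $C\otimes L(\xi_{p-2})$ have coordinates of absolute value at most $h$, so its composition factors are restricted. Hence no composition factor of $\tE_{p-1}$ is restricted, and the first factor does not survive. Lemma~\ref{small} is proved.\qed

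\section{Character identities for $B_\ell$ and $D_\ell$}
\subsection{Generating functions}
Let $\bS=\sum_d\Ch S^d(V)\,t^d$ and
\begin{equation}\label{Aseries}
\bA=\sum_d\Ch A^d\,t^d=\prod_{\epsilon}\frac{1-t^pe^{p\epsilon}}{1-te^{\epsilon}},
\end{equation}
the product being over the weights of $V$. Then $\bS=\bA\bS^{(p)}$. The classical identities
\begin{align*}
\chi(r\omega_1)&=\Ch S^r(V)-\Ch S^{r-2}(V),\\
\chi(\sigma)\chi(r\omega_1)&=\chi(r\omega_1+\sigma)+\chi((r-1)\omega_1+\bs)\qquad(r\geq1)
\end{align*}
give
\begin{equation}\label{HS}
\bH_0=(1-t^2)\bS,\qquad\bH_\sigma=(\chi(\sigma)-t\chi(\bs))\bS.
\end{equation}

Since $A$ is tilting, $\bA=\sum_Nt^{c-N}(1+t^2+\dots+t^{2N})\Ch P_N$. Together with the exact sequence of Lemma~\ref{exact}, this yields
\begin{align}
(1-t^2)\bA&=\sum_{N\geq0}(t^{c-N}-t^{c+N+2})\Ch P_N,\label{Pseries}\\
(\chi(\sigma)-t\chi(\bs))\bA&=\sum_{N\geq0}\bigl(t^{c-N}\Ch\tP_N^+-t^{c+N+1}\Ch\tP_N^-\bigr).\label{tPseries}
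\end{align}
Substitute Lemmas~\ref{tilt} and \ref{supertilt}. In (\ref{Pseries}) the coefficient of $\Ch E_{m-1}$ is $t^{c+1}\sum_{j\in J(m)}(t^{-j}-t^j)$. In (\ref{tPseries}), for $m\geq1$, the coefficients of $\Ch\tE^+_{pm+a}$ and $\Ch\tE^-_{pm+a}$ are $t^{c-a}$ and $t^{c+a+1}$ times $\sum_{j\in J(pm)}(t^{-j}-t^j)$. By (\ref{Jsum}) and Lemmas~\ref{EN} and \ref{large}, we obtain
\begin{align}
(1-t^2)\bA&=(1-t^{2p})\mathbf a+\sum_{N=0}^{p-2}t^{c-N}\bigl(\Ch E_N-t^p\Ch E_{p-2-N}\bigr),\label{I}\\
(\chi(\sigma)-t\chi(\bs))\bA&=(1-t^{2p})\mathbf b+\sum_{N=0}^{p-1}t^{c-N}\bigl(\Ch\tE^+_N-t^p\Ch\tE^-_{p-1-N}\bigr).\label{II}
\end{align}

\subsection{Type $B_\ell$, $p>2$}
Since $0$ is a weight of $V$, the left sides of (\ref{I}) and (\ref{II}) are divisible by $1-t^p$. Reducing modulo $1-t^p$ gives
\[
\Ch E_N=\Ch E_{p-2-N},\qquad\Ch\tE_N=\Ch\tE_{p-1-N}.
\]
This extends the character formulae of Lemmas~\ref{EN} and \ref{small} to $N<h$. The two expressions in large parentheses in (\ref{I}) and (\ref{II}) are therefore $\psi(\xi_N)$ and $\Psi_N$, each multiplied by $(1-t^p)\chi(\sigma)^{(p)}$. Multiplying by $\bS^{(p)}$ and using (\ref{HS}) proves Theorem~\ref{ThmB}(a).

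\subsection{Type $D_\ell$}
The weights of $C^j\otimes A^{c-N}$ have depth congruent to $N+j$ modulo $2$. So a factor $L(\nu_\pi)$ of $\tE_N$ lies in $\tE_N^+$ when $|\pi|-N$ is even, and otherwise its reflection does. Thus, in the ranges occurring in the sums,
\begin{align*}
\Ch E_N&=\psi(\xi_N)\chi(\sigma)^{(p)}+\psi(\bar\xi_N)\chi(\bs)^{(p)},\\
\Ch\tE_N^+&=\Psi_N\chi(\sigma)^{(p)}+\Psi_N'\chi(\bs)^{(p)}.
\end{align*}
From the definitions, $\lambda\mapsto\bar\lambda$ carries $\xi_{p-2-N}$, $\Psi_{p-1-N}$ and $\Psi'_{p-1-N}$ to $\xi_N$, $\Psi_N$ and $\Psi'_N$. Hence $\Ch E_{p-2-N}$ and $\Ch\tE^-_{p-1-N}$ are given by the same expressions with $\chi(\sigma)$ and $\chi(\bs)$ interchanged. Multiplying (\ref{I}) and (\ref{II}) by $\bS^{(p)}$ proves Theorem~\ref{ThmD}.

\subsection{Type $B_\ell$, $p=2$}\label{B2}
Let $A$, $\bA$ and $\bS$ refer to the subgroup of type $D_\ell$. The symplectic group $\mathrm{Sp}_{2\ell}$ acts on $A$. It is generated by the image of that subgroup and the groups $\SL(\langle x_i,y_i\rangle)$. The latter commute with our $\SL_2$, because on $A(i)$ they fix $1$ and $x_iy_i$, while our $\SL_2$ acts on the span of these two vectors and fixes $x_i$ and $y_i$. So $\mathrm{Sp}_{2\ell}$ acts on $E_N$, and $G$ acts through its isogeny onto $\mathrm{Sp}_{2\ell}$.

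By Lemma~\ref{EN} it follows that, for $d<\ell$, the character $\psi(\mu_d)$ is the same for $B_\ell$ as for $D_\ell$. Also $\Ch E_0=\psi(\sigma)^{(2)}$, where from now on $\psi$ and $\bH$ refer to $B_\ell$. Equation (\ref{I}) reads $\bA=(1+t^2)\mathbf a+t^\ell\psi(\sigma)^{(2)}$. The identities (\ref{HS}) for $B_\ell$ become $\bH_0=(1+t)\bS$ and $\bH_\sigma=\psi(\sigma)\bS$. Therefore
\[
\bS=\mathbf a\,\bH_0^{(2)}+t^\ell\,\bH_\sigma^{(2)}.
\]
Finally, $L(\mu_d)\otimes L(\sigma)\cong L(\mu_d+\sigma)$ for $d<\ell$, by Steinberg's theorem on weights supported on the long and on the short simple roots \cite[\S11]{St}. Multiplying the last equation by $1+t$ and by $\psi(\sigma)$ proves Theorem~\ref{ThmB}(b).

\subsection{The simple characters}\label{characters}
By (\ref{Pseries}) and (\ref{tPseries}), $\Ch P_N$ and $\Ch\tP_N^+$ are the coefficients of $t^{c-N}$ in $(1-t^2)\bA$ and $(\chi(\sigma)-t\chi(\bs))\bA$, with $\bA$ given by (\ref{Aseries}). The equations of Lemmas~\ref{tilt} and \ref{supertilt} are unitriangular, so they determine every $\Ch E_N$ and $\Ch\tE_N^\pm$. This gives the simple characters in $\mathbf a$ and $\mathbf b$.

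The weights of $\psi(\xi_N)$, $\Psi_N$ and $\Psi'_N$ have coordinates of absolute value less than $p/2$. The multiplicity of such a weight $\nu$ in them is that of $\nu+p\sigma$ in $E_N$, of $\nu+p\sigma$ in $\tE_N^+$, and of $\nu+p\bs$ in $\tE_N^+$, respectively.

For $p=3$ the $\psi(\eta_\pi)$ are Weyl characters. For $p\neq3$ each $\Psi_N$ and $\Psi_N'$ has at most one term, except for $\Psi_h$ in type $B_\ell$, which has two. One of these is $\psi((p-1)\sigma)$, and it is the restriction of the character $\Psi_0$ of $D_{\ell+1}$. Indeed, $B_\ell$ is transitive on each family of maximal singular subspaces for $D_{\ell+1}$. So the restricted module and its dual are both generated by highest weight vectors, and it is simple.

With \S\ref{B2} and the Tensor Product Theorem, this accounts for every composition factor in Theorem~\ref{ThmM}.

\section{Structure of the induced modules}
\subsection{Composition multiplicities}
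Iterate (\ref{matrix}) $q$ times. Modulo $t^{p^q}$, the series $\bH_{\kappa'}^{(p^q)}$ equals $\psi(p^q\kappa')$. By the Tensor Product Theorem, the $(\kappa,\kappa')$ entry of the product of matrices then multiplies the simple character $\psi(\sum_{i<q}p^i\lambda_i+p^q\kappa')$. This proves Theorem~\ref{ThmM}(a).

\subsection{The filtration}
We apply the method of \cite{Ja2} to a parabolic subgroup; see also \cite{Ka} for its connection with Frobenius direct images. Let $B$ be the negative Borel subgroup, $Q\supset B$ the maximal parabolic subgroup belonging to $\omega_1$, and $G_1$ the Frobenius kernel. Write $L_Q(\nu)$ for the simple $Q$-modules. For $\nu=j\omega_1+\kappa$ with $j\in\Z$ and $\kappa\in\Sigma$, the module $\ind_B^Q\nu$ is one-dimensional or minuscule, so it equals $L_Q(\nu)$. Hence $R^i\ind_Q^GL_Q(\nu)=H^i(\nu)$.

\begin{lemma}\label{H1}
$H^1(j\omega_1+\kappa)=0$ for all $j\in\Z$ and $\kappa\in\Sigma$.
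\end{lemma}
\begin{proof}
For $j\geq0$ this is Kempf's vanishing theorem. Let $j<0$, put $\nu=j\omega_1+\kappa$, and let $Q'$ be the minimal parabolic subgroup for $\alpha_1=\varepsilon_1-\varepsilon_2$. Then $H^1(\nu)=\ind_{Q'}^GR^1\ind_B^{Q'}\nu$. If this is nonzero, Frobenius reciprocity applied to a simple submodule shows that $R^1\ind_B^{Q'}\nu$ has a dominant weight. But its weights have the form $\nu+i\alpha_1$ with $i\geq1$, and their second coordinates are negative.
\end{proof}

Let $Z(r)=\ind_Q^{G_1Q}L_Q(r\omega_1+\kappa)$. This module is finite-dimensional and induces to $H^0(r\omega_1+\kappa)$. Also $Z(r+pj)\cong Z(r)\otimes pj\omega_1$. Its composition factors have the form $L(\lambda)\otimes L_Q(\nu)^{(p)}$ with $\lambda$ restricted. By the tensor identity and \cite[I.6.11]{Ja},
\begin{equation}\label{Rind}
R^i\ind_{G_1Q}^G\bigl(L(\lambda)\otimes L_Q(\nu)^{(p)}\bigr)\cong L(\lambda)\otimes\bigl(R^i\ind_Q^GL_Q(\nu)\bigr)^{(p)}.
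\end{equation}
For large $j$, Serre's vanishing theorem therefore gives
\[
\chi((r+pj)\omega_1+\kappa)=\sum\psi(\lambda)\bigl(\Ch\ind_Q^GL_Q(\nu+j\omega_1)\bigr)^{(p)},
\]
summed over the composition factors of $Z(r)$. Terms with different pairs $(\lambda,\nu)$ have different highest weights, so they are linearly independent.

Compare this with the coefficient of $t^{r+pj}$ in (\ref{matrix}). We find that the composition factors of $Z(r)$ are the modules $L(\lambda)\otimes L_Q(i\omega_1+\kappa')^{(p)}$, $i\in\Z$, with multiplicity the coefficient of $t^{r-pi}$ in $M_\lambda(t)_{\kappa\kappa'}$. By Lemma~\ref{H1} and (\ref{Rind}), induction to $G$ is exact on a composition series of $Z(r)$. The factors with $i<0$ induce to zero, and the others give the filtration in Theorem~\ref{ThmM}(b).

\section{Multiplicities and submodule lattices}
\begin{proof}[Proof of Corollary~\ref{trivial}]
We have $M_0(t)_{00}=g$ and $M_0(t)_{\kappa0}=0$ for $\kappa\neq0$. Now apply Theorem~\ref{ThmM}(a).
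\end{proof}

\begin{proof}[Proof of Corollary~\ref{lattice}]
In type $B_\ell$ with $p=2$, let $\lambda'=\lambda''=\mu_{\ell-2}$. In all other cases $c+1\geq2p$, and we let $\lambda'=\mu_{c+1-2p}$ and $\lambda''=\mu_{c-p}$. We have $\phi_{2p}=1+t^{2p}$ and $\phi_{p+1}=1+t^2$. So $M_{\lambda'}(t)_{00}M_{\lambda''}(t^p)_{00}$ is $(1+t^d)^2$ times a nonzero polynomial with nonnegative coefficients, where $d=2$ or $2p$ respectively. Put
\[
\lambda=\sum_{i<q}p^{2i}(\lambda'+p\lambda'').
\]
By Theorem~\ref{ThmM}(a), there is an $r$ with $O(q)$ digits in base $p$ such that $[H^0(r\omega_1):L(\lambda)]\geq2^q$.

The module $H^0(r\omega_1)$ is a quotient of $S^r(V)$, where $V=H^0(\omega_1)$. By \cite{Dot}, the $\mathrm{GL}(V)$-composition factors of $S^r(V)$ are twisted tensor products of truncated symmetric powers. They are indexed by carry patterns, which here are sequences of $O(q)$ integers between $0$ and $n-1$, and the submodules correspond to order ideals for the componentwise order. So the Loewy length for $\mathrm{GL}(V)$ is $O(q)$.

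Take a $G$-composition series of each truncated symmetric power, and filter each tensor product by the sum of the positions in these series. This gives a filtration of $S^r(V)$ with $O(q^2)$ layers. Each layer is a direct sum of modules $\bigotimes_iL(\beta_i)^{(p^i)}$, where the $L(\beta_i)$ are composition factors of truncated symmetric powers.

By \S\ref{trunc} and \S6, each $\beta_i$ lies in $\Z^\ell$, and it is either restricted or a restricted weight plus $p\sigma$ or $p\bs$. Suppose $\beta_i$ is the first which is not restricted. If $\sum_jp^j\gamma_j$ is the $p$-adic expansion of the highest weight of a composition factor of the tensor product, then $\sum_{j>i}p^{j-i-1}\gamma_j\in\sigma+\Z^\ell$. This excludes $\lambda$, whose digits lie in $\Z^\ell$. So $L(\lambda)$ occurs only in those tensor products which are simple.

Each layer is therefore a direct sum of copies of $L(\lambda)$ and a module not involving $L(\lambda)$. The same holds for the layers of the induced filtration of $H^0(r\omega_1)$. One of these contains at least $2^q/O(q^2)$ copies, and this number tends to infinity with $q$.
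\end{proof}

\end{document}
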